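\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bn{\mathbb{N}}
\def\bz{\mathbb{Z}}
\def\bq{\mathbb{Q}}
\def\br{\mathbb{R}}
\def\demo{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\begin{center}
{\bf A MAP TO THE STANLEY-REISNER RING\\ AND THE RADICAL OF A LATTICE IDEAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article we give a short proof of a theorem of Katsabekis, Morales and
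Thoma: if $F_1,\dots ,F_s$ generate a lattice ideal $I_{L,\rho}$ up to radical,
then every minimal non-face of the associated cone $\sigma$ is the cone of a
monomial of some $F_i$. The proof uses a single monomial substitution, which
maps $I_{L,\rho}$ into the Stanley-Reisner ideal of $\sigma$. It needs neither
primary decomposition nor toric geometry, and it is valid over every field. The
lower bounds for the binomial and the $A$-homogeneous arithmetical rank follow.
\end{abstract}

\section{Introduction}

Lattice ideals include the ideals of affine toric varieties and are basic to
the theory of binomial ideals, see \cite{E-S}, \cite{St}. It is hard in general
to decide how many polynomials of a given kind are needed to generate such an
ideal up to radical. Katsabekis, Morales and Thoma \cite{KMT} found an
obstruction that can be read off a polyhedral cone. Our purpose is to give a
simpler proof of their theorem.

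Let $K$ be any field, $L$ a nonzero subgroup of $\bz^m$ with
$L\cap \bn^m=\{{\bf 0}\}$, and $\rho :L\to K^*$ a homomorphism. The
{\em lattice ideal} $I_{L,\rho}\subset K[x_1,\dots ,x_m]$ is generated by the
binomials
$$B_{\alpha}={\bf x}^{\alpha_+}-\rho(\alpha){\bf x}^{\alpha_-},
\qquad \alpha \in L,$$
where $\alpha=\alpha_+-\alpha_-$ and $\alpha_+,\alpha_-\in\bn^m$ have disjoint
supports. Identify the quotient of $\bz^m/L$ by its torsion subgroup with
$\bz^n$, and let $A=\{{\bf a}_1,\dots ,{\bf a}_m\}$ be the list of the classes
of the unit vectors. The cone of $I_{L,\rho}$ is the set
$\sigma=\pos_{\bq}(A)$ of nonnegative rational combinations of these vectors.
Every $B_{\alpha}$ is homogeneous for the grading
$\deg_A({\bf x^u})=\sum u_i{\bf a}_i$. The {\em binomial arithmetical rank}
${\rm bar}(I_{L,\rho})$ is the least number of binomials of $I_{L,\rho}$ that
generate an ideal with the same radical. With $A$-homogeneous polynomials in
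place of binomials one gets the {\em $A$-homogeneous arithmetical rank}
${\rm ara}_A(I_{L,\rho})$.

The main theorem of \cite{KMT} is Theorem 4.1 of the arXiv version, whose
numbering we follow. It states that if
$\rad(I_{L,\rho})=\rad(F_1,\dots ,F_s)$, then every minimal generator of the
Stanley-Reisner ideal $I_{\sigma}$ is represented by a monomial of some $F_i$.
This bounds both ranks from below. The proof in \cite{KMT} starts from the
primary decomposition of Eisenbud and Sturmfels, the correspondence between
torus orbits and faces, and a structure theorem for the minimal generators of
$I_{\sigma}$. For each generator it then constructs a point outside
$V(I_{L,\rho})$, searches the homogeneous components of an $F_i$ for a suitable
monomial, and computes the cone of that monomial from the minimal faces of its
variables.

We know of no other proof of the general statement. The extension to coarser
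gradings in \cite[Theorem 3.7]{KT2} is deduced from it. The closest later work
is a short divisibility argument of Katsabekis \cite[Theorem 2.9]{K1}, see also
\cite{K2}. For trivial $\rho$ and $F_i\in I_{L,\rho}$, it shows that each
minimal support of a monomial of a nonzero $B_{\alpha}$ is the support of a
monomial of some $F_i$. If no ${\bf a}_i$ is a nonnegative combination of the
others, these supports are the minimal non-faces of $\sigma$, see
\cite[Theorem 4.6]{KT1} and \cite[Section 2]{K1}. In general they are not, and
that argument does not give the theorem of \cite{KMT}.

Our proof makes an argument of this type work for every $A$. Call a vector of
$\sigma$ {\em rigid} if it is a nonnegative combination of the extreme vectors
in only one way. We replace $x_i$ by the monomial that records this combination
when ${\bf a}_i$ is rigid, and by zero when it is not. The theorem then reduces
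to deciding whether the image of $I_{L,\rho}$ lies in two radical monomial
ideals, and this can be checked on the binomials $B_{\alpha}$. The $F_i$ are
never split into homogeneous components, and the cone of a monomial with
nonzero image is read off that image. No result of the papers just cited is
used.

Section 2 lists the standard facts that we need. In section 3 we describe the
Stanley-Reisner ideal in terms of rigid vectors. Section 4 contains the proof
of the main theorem, Theorem 4.2, and of the lower bounds. In section 5 we work
out a small example.

\section{Basics on cones and characters}

By the definition of $A$, for ${\bf z}\in\bq^m$ we have
\begin{equation}\label{rel}
\textstyle\sum z_i{\bf a}_i={\bf 0}\iff
\mbox{some positive multiple of ${\bf z}$ lies in $L$.}
\end{equation}
Since $L\cap\bn^m=\{{\bf 0}\}$, every nontrivial linear relation among the
${\bf a}_i$ has coefficients of both signs. In particular
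$\sigma\cap-\sigma=\{{\bf 0}\}$.

A {\em face} of $\sigma$ is a set $\{{\bf b}\in\sigma : {\bf cb}=0\}$, where
${\bf c}\in\br^n$ is nonnegative on $\sigma$. The cone $\sigma$ is generated by
its one-dimensional faces, the {\em extreme rays}, and each of them contains
some ${\bf a}_i$. We number the variables so that
${\bf a}_1,\dots ,{\bf a}_t$ lie one on each extreme ray, and we call these the
{\em extreme vectors}. For $T\subset [t]=\{1,\dots ,t\}$ put
$$\sigma_T=\pos_{\bq}({\bf a}_j : j\in T).$$
No extreme vector is a nonnegative combination of the others. Hence $\sigma_T$
determines $T$, and $\sigma_T$ is a face if and only if some ${\bf c}$
satisfies
\begin{equation}\label{face}
{\bf ca}_j=0 \ \mbox{ for } j\in T,\qquad
{\bf ca}_j>0 \ \mbox{ for } j\in [t]\setminus T.
\end{equation}

\begin{theorem}[Gordan, see {\cite[Section 7.8]{Sch}}]
Given finitely many vectors in a finite-dimensional $\bq$-vector space, either
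some linear form is positive on all of them, or they satisfy a nontrivial
linear relation with nonnegative coefficients.
\end{theorem}

Let $\overline K$ be an algebraic closure of $K$. The group $\overline K^*$ is
divisible, so $\rho$ extends to a homomorphism $\bz^m\to\overline K^*$. We fix
an extension and denote it by $\rho$ as well.

\section{Stanley-Reisner rings and rigid vectors}

For $T\subset[t]$ write $Y_T=\prod_{j\in T}Y_j$. The {\em Stanley-Reisner
ideal} of $\sigma$ is
$$I_{\sigma}=(Y_T : \sigma_T \mbox{ is not a face of }\sigma)
\subset \overline K[Y_1,\dots ,Y_t].$$
It is radical, being generated by square-free monomials. Its minimal generators
are the $Y_S$ for which $\sigma_S$ is a {\em minimal non-face}: $\sigma_S$ is
not a face, but $\sigma_T$ is a face for every $T\subsetneq S$. We denote by
$\relint(\sigma_S)$ the set of combinations of the ${\bf a}_j$, $j\in S$, in
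which all coefficients are positive rationals.

\begin{definition}[\cite{KMT}]
The vertices of the graph $G_{\sigma}$ are the minimal generators of
$I_{\sigma}$. Two vertices $Y_S$ and $Y_{S'}$ are adjacent when
$\relint(\sigma_S)$ and $\relint(\sigma_{S'})$ have a common point.
\end{definition}

\begin{definition}
An {\em expression} of ${\bf b}\in\sigma$ is a vector
${\bf w}\in\bq_{\ge0}^t$ with ${\bf b}=\sum_{j=1}^t w_j{\bf a}_j$. We call
${\bf b}$ {\em rigid} if it has only one expression.
\end{definition}

Positive multiples of rigid vectors are rigid. The extreme vectors are rigid,
by (\ref{face}) with $T=\{j\}$. If ${\bf b},{\bf b}'\in\sigma$ and
${\bf b}+{\bf b}'$ is rigid, then so is its summand ${\bf b}$, because two
expressions of ${\bf b}$ would give two of ${\bf b}+{\bf b}'$.

The following lemma is a form of the classical description of faces by linear
relations (Gale duality, see \cite[Section 5.4]{G}).

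\begin{lemma}
For ${\bf w}\in\bn^t$, the monomial ${\bf Y^w}$ lies in $I_{\sigma}$ if and
only if ${\bf b}=\sum w_j{\bf a}_j$ is not rigid.
\end{lemma}
\demo Let ${\bf Y^w}\in I_{\sigma}$, so that $\sigma_T$ is not a face for some
$T\subset\supp({\bf w})$. Apply Theorem 2.1 to the ${\bf a}_j$ with
$j\in[t]\setminus T$, taken modulo the linear span of $\sigma_T$. Since
(\ref{face}) has no solution, we get a nontrivial relation
$\sum_{j=1}^t z_j{\bf a}_j={\bf 0}$ with $z_j\ge0$ for $j\notin T$. For small
rational $\varepsilon>0$, the vector ${\bf w}+\varepsilon{\bf z}$ is a second
expression of ${\bf b}$.

Conversely, let ${\bf w}+{\bf z}$ be a second expression of ${\bf b}$, and put
$T=\{j : z_j<0\}\subset\supp({\bf w})$. The relation
$\sum z_j{\bf a}_j={\bf 0}$ has a positive coefficient, so a solution ${\bf c}$
of (\ref{face}) would give $0=\sum z_j{\bf ca}_j>0$. Hence $\sigma_T$ is not a
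face and ${\bf Y^w}\in I_{\sigma}$. \fin

\section{Generation up to radical}

For a monomial $N={\bf x^u}$ let $A_N=\{{\bf a}_i : u_i>0\}$. As in \cite{KMT},
$\cone(N)$ is the intersection of all the cones $\sigma_T$ that contain $A_N$.
For a polynomial $F$, the graph $G_{\sigma}(F)$ is the subgraph of $G_{\sigma}$
induced on the vertices $Y_S$ such that $\sigma_S=\cone(N)$ for some monomial
$N$ of $F$. A subgraph is {\em spanning} if it contains all the vertices.

Choose an integer $d>0$ such that, for every rigid ${\bf a}_i$, the unique
expression ${\bf w}_i$ of $d{\bf a}_i$ lies in $\bn^t$. Let
${\bf e}_1,\dots ,{\bf e}_m$ be the unit vectors, and define a $K$-algebra
homomorphism $\theta :K[x_1,\dots ,x_m]\to\overline K[Y_1,\dots ,Y_t]$ by
$$\theta(x_i)=\begin{cases}
\rho({\bf e}_i){\bf Y}^{{\bf w}_i} & \mbox{if ${\bf a}_i$ is rigid,}\\
0 & \mbox{otherwise.}\end{cases}$$
A monomial $N={\bf x^u}$ is sent to zero unless all the vectors of $A_N$ are
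rigid, and in that case
\begin{equation}\label{mon}
\theta(N)=\rho({\bf u}){\bf Y^w},\quad\mbox{where }
{\bf w}=\textstyle\sum u_i{\bf w}_i \mbox{ is an expression of } d\deg_A(N).
\end{equation}

\begin{proposition}
i) $\theta(I_{L,\rho})\subset I_{\sigma}$.\\
ii) If $\sigma_S$ is not a face, then $\theta(I_{L,\rho})$ is not contained in
the prime ideal $P_S=(Y_j : j\notin S)$.
\end{proposition}
\demo i) Let ${\bf b}$ be the common $A$-degree of the two terms of a generator
$B_{\alpha}$. If ${\bf b}$ is not rigid, both terms are mapped into
$I_{\sigma}$, by (\ref{mon}) and Lemma 3.3. If ${\bf b}$ is rigid, so are its
summands ${\bf a}_i$, $i\in\supp(\alpha)$. Then by (\ref{mon}) both
${\bf x}^{\alpha_+}$ and $\rho(\alpha){\bf x}^{\alpha_-}$ are mapped to
$\rho(\alpha_+){\bf Y^w}$, where ${\bf w}$ is the only expression of
$d{\bf b}$. So $\theta(B_{\alpha})=0$.

ii) Write $Y_S={\bf Y^w}$. By Lemma 3.3 the vector $\sum w_j{\bf a}_j$ has an
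expression ${\bf w}'\ne{\bf w}$. View $\bq^t$ as the first $t$ coordinates of
$\bq^m$. By (\ref{rel}) a positive multiple $\alpha$ of ${\bf w}-{\bf w}'$ lies
in $L$, and $\supp(\alpha_+)\subset S$. Since
$\theta(x_j)=\rho({\bf e}_j)Y_j^d$ for $j\le t$, we have
$$\theta(B_{\alpha})=\rho(\alpha_+)({\bf Y}^{d\alpha_+}-{\bf Y}^{d\alpha_-}).$$
The two monomials are distinct and the first is not in $P_S$. Hence
$\theta(B_{\alpha})\notin P_S$. \fin

\begin{theorem}[{\cite[Theorem 4.1]{KMT}}]
If $\rad(I_{L,\rho})=\rad(F_1,\dots ,F_s)$, then
$\bigcup_{k=1}^sG_{\sigma}(F_k)$ is a spanning subgraph of $G_{\sigma}$. That
is, for every minimal generator $Y_S$ of $I_{\sigma}$, some $F_k$ has a
monomial $N$ with $\cone(N)=\sigma_S$.
\end{theorem}
\demo The ideals $\theta^{-1}(I_{\sigma})$ and $\theta^{-1}(P_S)$ are radical,
so each of them contains $I_{L,\rho}$ if and only if it contains all the $F_k$.
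By Proposition 4.1 there is therefore a $k$ with
$$\theta(F_k)\in I_{\sigma}\setminus P_S.$$
As $I_{\sigma}$ and $P_S$ are monomial ideals, some monomial ${\bf Y^w}$ of
$\theta(F_k)$ lies in $I_{\sigma}\setminus P_S$. Its support is contained in
$S$, and equals $S$ by the minimality of $Y_S$.

Let $N$ be a monomial of $F_k$ whose image is a nonzero scalar multiple of
${\bf Y^w}$. The vectors of $A_N$ are rigid, and a rigid ${\bf a}_i$ lies in
$\sigma_T$ exactly when $\supp({\bf w}_i)\subset T$. By (\ref{mon}), then,
$A_N\subset\sigma_T$ exactly when $S=\supp({\bf w})\subset T$. Hence
$\cone(N)=\sigma_S$. \fin

\begin{remark}{\rm
The proof in \cite{KMT} gives two further properties of $N$, and so does ours.
By Lemma 3.3, the rigid vectors of a minimal non-face $\sigma_S$ are those of
$\partial\sigma_S=\sigma_S\setminus\relint(\sigma_S)$. Thus
$A_N\subset\partial\sigma_S$. Also $\deg_A(N)\in\relint(\sigma_S)$, because
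$\supp({\bf w})=S$.

The idea of keeping only the variables with ${\bf a}_i\in\partial\sigma_S$
comes from \cite{KMT}. The test point used there is obtained from
$(\theta(x_1),\dots ,\theta(x_m))$ by putting $Y_j=1$ for $j\in S$ and $Y_j=0$
otherwise. Leaving the $Y_j$ as variables is what allows us to use that
$I_{\sigma}$ is a radical monomial ideal.}
\end{remark}

For completeness we derive the other results of \cite[Section 4]{KMT}, in the
same way as there.

\begin{theorem}
If $F$ is $A$-homogeneous, then $\deg_A(F)\in\relint(\sigma_S)$ for every
vertex $Y_S$ of $G_{\sigma}(F)$. In particular $G_{\sigma}(F)$ is a complete
graph.
\end{theorem}
\demo Let $N$ be a monomial of $F$ with $\cone(N)=\sigma_S$. Then
$\deg_A(N)\in\sigma_S$. If it is not in $\relint(\sigma_S)$, it lies in a face
$\sigma_T$ with $T\subsetneq S$. A vector ${\bf c}$ defining this face is
nonnegative on $A$ and zero on $\deg_A(N)$, hence zero on $A_N$. This gives
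$\cone(N)\subset\sigma_T\subsetneq\sigma_S$, a contradiction. \fin

Let $c_{G_{\sigma}}$ be the least number of complete subgraphs that cover the
vertices of $G_{\sigma}$, and let $b_{G_{\sigma}}$ be the least number when
only edges and single vertices are allowed. Let $\mu$ denote the minimal number
of generators.

\begin{corollary}
We have $c_{G_{\sigma}}\le{\rm ara}_A(I_{L,\rho})$ and
$b_{G_{\sigma}}\le{\rm bar}(I_{L,\rho})\le\mu(I_{L,\rho})$.
\end{corollary}
\demo The first bound follows from Theorems 4.2 and 4.4. The ideal $I_{L,\rho}$
is $A$-homogeneous, and it contains no monomial because it vanishes at
$(\rho({\bf e}_1),\dots ,\rho({\bf e}_m))$. So every binomial $B\in I_{L,\rho}$
is $A$-homogeneous, and $G_{\sigma}(B)$ is complete with at most two vertices.
This gives the second bound. By the graded Nakayama lemma,
$\mu(I_{L,\rho})$ of the $B_{\alpha}$ generate $I_{L,\rho}$, which gives the
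last one. \fin

Examples in which these bounds are attained are given in
\cite[Section 5]{KMT}.

\section{Minimal supports are not enough}

The following example shows what $\theta$ adds to the divisibility argument of
\cite{K1}. Let ${\bf a}_1,\dots ,{\bf a}_4$ be the unit vectors of $\bz^4$ and
put
$${\bf a}_5=(1,1,1,-1),\qquad {\bf a}_6=(1,1,0,0),\qquad {\bf a}_7=(1,1,1,0).$$
Let $L$ be the lattice of all integer relations among these vectors, and let
$\rho$ be trivial. The binomials
$$F_1=x_1x_2-x_6,\qquad F_2=x_3x_6-x_7,\qquad F_3=x_4x_5-x_7$$
lie in the toric ideal $I_{L,\rho}$, which has height three. They generate it,
since the quotient by them is the four-dimensional domain
$K[x_1,\dots ,x_5]/(x_1x_2x_3-x_4x_5)$.

The extreme vectors are ${\bf a}_1,\dots ,{\bf a}_5$, and up to a scalar their
only relation is ${\bf a}_1+{\bf a}_2+{\bf a}_3={\bf a}_4+{\bf a}_5$. By
Lemma 3.3, $I_{\sigma}=(Y_1Y_2Y_3,\,Y_4Y_5)$. The monomials of minimal support
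in the $F_k$ are $x_1x_2$, $x_6$, $x_4x_5$ and $x_7$. Their cones are
$\sigma_{\{1,2\}}$, $\sigma_{\{1,2\}}$, $\sigma_{\{4,5\}}$ and the ray through
${\bf a}_7$. So none of them accounts for the vertex $Y_1Y_2Y_3$.

Here ${\bf a}_6$ is rigid and ${\bf a}_7$ is not. With $d=1$ we get
$\theta(x_6)=Y_1Y_2$ and $\theta(x_7)=0$, and therefore
$$\theta(F_1)=0,\qquad \theta(F_2)=Y_1Y_2Y_3,\qquad \theta(F_3)=Y_4Y_5.$$
The two monomials that belong to the face $\sigma_{\{1,2\}}$ cancel, and the
vertex $Y_1Y_2Y_3$ is represented by the monomial $x_3x_6$ of $F_2$.

\begin{thebibliography}{9}

\bibitem{E-S} D. Eisenbud and B. Sturmfels, Binomial ideals,
Duke Math. J. 84 (1996), 1--45.

\bibitem{G} B. Gr\"unbaum, Convex Polytopes, 2nd ed., Graduate Texts in
Mathematics 221, Springer, 2003.

\bibitem{K1} A. Katsabekis, On the binomial arithmetical rank of lattice
ideals, arXiv:1304.6607.

\bibitem{K2} A. Katsabekis, Arithmetical rank of binomial ideals,
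Arch. Math. (2017); arXiv:1609.03710.

\bibitem{KMT} A. Katsabekis, M. Morales and A. Thoma, Stanley-Reisner rings and
the radicals of lattice ideals, J. Pure Appl. Algebra 204 (2006), 584--601;
arXiv:math/0310313.

\bibitem{KT1} A. Katsabekis and A. Thoma, Matchings in simplicial complexes,
circuits and toric varieties, J. Combin. Theory Ser. A 114 (2007), 300--310.

\bibitem{KT2} A. Katsabekis and A. Thoma, Specializations of multigradings and
the arithmetical rank of lattice ideals, arXiv:0811.3830.

\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming,
Wiley, 1986.

\bibitem{St} B. Sturmfels, Gr\"obner Bases and Convex Polytopes, University
Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}
\end{document}
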